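\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}

\title{A short proof of the stability of Sasaki-extremal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of van Coevering's theorem that a Sasaki-extremal metric with nondegenerate relative Futaki invariant survives equivariant deformations of the transverse complex structure, provided the Reeb field may move. We let the extremal vector field be an unknown, ranging over the centralizer of the symmetry group. The resulting equation is unobstructed, and nondegeneracy says exactly that its solution is transverse to the center as the Reeb field varies. What remains is the regular value theorem in finite dimensions. We need no formula for the change of the curvature with the Reeb field, and none for the derivative of an $L^2$-projection.
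\end{abstract}

\maketitle

\section{Introduction}

Among the K\"ahler metrics in a given class on a compact complex manifold, Calabi~\cite{Cal} singled out the critical points of $\int s_g^2\,d\mu_g$. These \emph{extremal} metrics are the ones whose scalar curvature is a Killing potential. They can disappear when the complex structure is perturbed, because the automorphism group can drop. LeBrun and Simanca~\cite{LS} showed, for constant scalar curvature, that moving the K\"ahler class compensates for this if the Futaki invariant is nondegenerate. Rollin, Simanca and Tipler~\cite{RST} extended the result to extremal metrics and to deformations that retain a compact group of symmetries. A recent weighted version of their argument is in \cite[\S2]{Fut}.

In the theory of Sasaki-extremal metrics of Boyer, Galicki and Simanca~\cite{BGS}, the Reeb field replaces the K\"ahler class. The corresponding stability theorem is due to van Coevering~\cite{vC}. Our purpose is to give a simpler proof of it.

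\subsection{Main result}

Let $(g,\eta,\xi,\Phi)$ be a Sasaki structure on a compact connected manifold $M$ of dimension $2m+1$. Let $G\subseteq G'=\Aut(g,\eta,\xi,\Phi)_0$ be a compact connected subgroup. Write $\fg\subseteq\fg'$ for the Lie algebras, and assume $\xi\in\fg$. Let $\fz$ be the center of $\fg$ and $\fz'$ its centralizer in $\fg'$. The reduced scalar curvature $s_g^G$ vanishes when $s_g=\eta(\zeta)$ for some $\zeta\in\fz$, and then $g$ is Sasaki-extremal.

Consider a deformation $(\mathscr F_\xi,\bar J_t)_{t\in\B}$ of the transverse complex structure of the Reeb foliation, with $\B$ smooth. If it is $G$-equivariant and of $(1,1)$-type, it gives a family of Sasaki metrics $g_{t,\alpha,\phi}$ with Reeb field $\xi+\alpha$, where $\alpha\in\fz$ and $\phi\in C^\infty(M)^G$ is a transverse K\"ahler potential. The definitions are recalled in Sections~\ref{sec:back} and~\ref{sec:def}.

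\begin{thm}[van Coevering]\label{thm:main}
Suppose that $s_g^G=0$, that the Futaki invariant relative to $G$ is nondegenerate, and that $(\mathscr F_\xi,\bar J_t)_{t\in\B}$ is a $G$-equivariant deformation of $(1,1)$-type. Then zero has a neighborhood $W\subset\B\times\fz\times C^\infty(M)^G$ such that
\[
V=\{(t,\alpha,\phi)\in W:\ s^G_{g_{t,\alpha,\phi}}=0,\ \ \phi\perp\eta(\fz)\text{ in }L^2(d\mu_g)\}
\]
is a smooth closed submanifold of $W$, passing through zero, of dimension $\dim\B+\dim\fz$. The metrics parametrized by $V$ are Sasaki-extremal, and the projection $V\to\B$ is a submersion with fibers of dimension $\dim\fz$.
\end{thm}

The condition $\phi\perp\eta(\fz)$ is the normalization used in the proof in \cite{vC}. Remark~\ref{rmk} describes the solution set without it.

\begin{cor}[van Coevering]\label{cor:torus}
Suppose that $g$ is Sasaki-extremal, that $G$ is a maximal torus of $G'$, and that the deformation is $G$-equivariant and of $(1,1)$-type. Then for all small $(t,\alpha)\in\B\times\fg$ there is a potential $\phi$, depending smoothly on $(t,\alpha)$, with $s^G_{g_{t,\alpha,\phi}}=0$.
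\end{cor}

The proof in \cite{vC} linearizes the reduced scalar curvature, which involves a projection that moves with the metric. The derivative in $\phi$ rests on a formula of Simanca for the derivative of this projection. The derivative in $\alpha$ is found by varying the transverse connection and curvature as the foliation changes, and by differentiating a Gram--Schmidt basis. An index and cokernel computation for a transversally elliptic operator then gives the theorem.

We replace these steps by the study of the equation
\begin{equation}\label{eq:relaxed}
s_{g_{t,\alpha,\phi}}=\eta_{t,\alpha,\phi}(X),\qquad X\in\fz',
\end{equation}
in which $X$ is an unknown and need not preserve the deformed structure. The equation contains no projection. Its linearization in $(\phi,X)$ is inverted by the ordinary Fredholm alternative on $M$. So it can be solved for all small $(t,\alpha)$, and the metrics we want are those with $X\in\fz$. The chain rule then shows that nondegeneracy is the transversality of $X$ to $\fz$. The derivative of the curvature in $\alpha$ drops out of this step and is never computed.

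Several of the ideas are borrowed. The use of the implicit function theorem with the Lichnerowicz operator goes back to \cite{LS}. Treating the vector field as an unknown comes from the gluing constructions of Arezzo, Pacard and Singer~\cite{APS} and Sz\'ekelyhidi~\cite{Sz}. The latter also allows fields that are not holomorphic on the perturbed manifold, leaving a finite-dimensional problem. Other finite-dimensional reductions, for deformations of constant scalar curvature metrics, appear in \cite{Li} and \cite{TvC}. The product rule for the Futaki integral at a zero of $s^G_g$ is used in \cite{RST,vC}. Our contribution is to arrange these ideas so that Theorem~\ref{thm:main} becomes a transversality statement. We use no result of \cite{vC}, and we do not revisit its explicit formula for the derivative of the Futaki invariant or its Sasaki-Einstein applications.

\section{Background}\label{sec:back}

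\subsection{Sasaki manifolds}\label{ss:sasaki}

We follow the conventions of \cite{vC}; the facts in this subsection can be found in \cite{BG}. The Reeb field $\xi$ is a unit Killing field with geodesic orbits. The tensor $\Phi$ annihilates $\xi$ and is a CR structure on $D=\ker\eta$, and
\[
d\eta=2g(\Phi\,\cdot,\cdot),\qquad g=\tfrac12d\eta(\cdot,\Phi\,\cdot)+\eta\otimes\eta .
\]
The local leaf spaces of $\mathscr F_\xi$ are K\"ahler, with complex structure $\bar J$ induced by $\Phi$, K\"ahler form $\omega^T=\frac12d\eta$, Ricci tensor $\Ric^T$, and scalar curvature $s^T=s_g+2m$. Conversely, given a transverse holomorphic structure on $\mathscr F_\xi$, a $1$-form $\tilde\eta$ defines a Sasaki structure if $\tilde\eta(\xi)=1$ and $\frac12d\tilde\eta$ is a transverse K\"ahler form.

A function is \emph{basic} if it is $\xi$-invariant, so $G$-invariant functions are basic. For basic $f$ we put $d^cf=-df\circ\Phi$, and we write $\nabla^-df$ for the $\bar J$-anti-invariant part of the transverse Hessian. The maps to the local leaf spaces are Riemannian submersions with geodesic fibers. Hence the gradient of a basic function, and the divergence of a $\xi$-invariant section of $D$, may be computed either on $M$ or on the leaf spaces. The same then holds for $\Delta=\dv\nabla$ on basic functions.

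\subsection{Automorphisms}

By Cartan's formula, a vector field $X$ preserves $\eta$ if and only if $f=\eta(X)$ satisfies
\begin{equation}\label{eq:ham}
\Phi X=-\tfrac12\nabla f .
\end{equation}
Thus $X\mapsto\eta(X)$ is a $G$-equivariant bijection from such fields to basic functions, with inverse $f\mapsto f\xi+\frac12\Phi\nabla f$. The field $X$ lies in $\fg'$ exactly when its projection $\frac12\bar J\nabla f$ to the leaf spaces is holomorphic, that is, when $\nabla^-df=0$. Taking $G$-invariants gives
\begin{equation}\label{eq:H}
\eta(\fz')=\{f\in C^\infty(M)^G:\ \nabla^-df=0\}.
\end{equation}
We give $\fz'$ the inner product $\langle X,Y\rangle=\int_M\eta(X)\eta(Y)\,d\mu_g$ and write $\fz'=\fz\oplus\fz^\perp$.

\subsection{Relative Futaki invariant}

Let $(\tilde g,\tilde\eta,\tilde\xi,\tilde\Phi)$ be a $G$-invariant Sasaki structure with $\tilde\xi\in\fz$. Its \emph{reduced scalar curvature} $s^G_{\tilde g}$ is the component of $s_{\tilde g}$ orthogonal to $\tilde\eta(\fz)$ in $L^2(d\mu_{\tilde g})$. If it vanishes, then $s_{\tilde g}$ is a transverse Killing potential, so $\tilde g$ is Sasaki-extremal. For $Y\in\fz'$ preserving this structure, the \emph{relative Futaki invariant} is
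\begin{equation}\label{eq:fut}
\mathcal F_{G,\tilde\xi}(Y)=\int_M\tilde\eta(Y)\,s^G_{\tilde g}\,d\mu_{\tilde g}.
\end{equation}
It vanishes for $Y\in\fz$. In \cite{vC} it is introduced as $\int_M d^cv(Y)\,d\mu_{\tilde g}$, where $\Delta v$ is a fixed multiple of $s^G_{\tilde g}$. By \eqref{eq:ham} and an integration by parts, the two expressions agree up to a universal nonzero factor.

\section{Deformations of Sasaki structures}\label{sec:def}

This section defines the objects in Theorem~\ref{thm:main}.

\subsection{Deformation of foliations}

Let $\bar J_t$ be a smooth family of transverse holomorphic structures on $\mathscr F_\xi$, with $\bar J_0=\bar J$ and $t$ in a ball $\B$ about the origin of a Euclidean space. It is \emph{$G$-equivariant} if $G$ preserves each $\bar J_t$. It is of \emph{$(1,1)$-type} if the $(0,2)$-part of $d\eta$ vanishes in the basic Dolbeault cohomology of each $\bar J_t$.

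Nozawa \cite[Theorem 1.1]{Noz} proved that a deformation of $(1,1)$-type is induced, after shrinking $\B$, by a smooth family of Sasaki structures that starts at the given one. In the equivariant case, average their contact forms over $G$. The result $\bar\eta_t$ is $\xi$-invariant, and $\frac12d\bar\eta_t$ is a transverse K\"ahler form for $\bar J_t$. By Cartan's formula the positive function $\bar\eta_t(\xi)$ is constant. Dividing by it gives a smooth family of $G$-invariant Sasaki structures $(g_t,\eta_t,\xi,\Phi_t)$ that induces $\bar J_t$ and has $\eta_0=\eta$. As in \cite{vC}, we fix any such family.

\subsection{Sasaki cone}

For small $\alpha\in\fz$, the form $\eta_{t,\alpha}=\eta_t/\eta_t(\xi+\alpha)$ defines a Sasaki structure with Reeb field $\xi+\alpha$ and the same CR structure as $g_t$ \cite{BGS}. Call its endomorphism $\Phi_{t,\alpha}$. A $G$-invariant function $\phi$ is basic for this structure too. For small $p=(t,\alpha,\phi)$, the formulas
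\[
\eta_p=\eta_{t,\alpha}-d\phi\circ\Phi_{t,\alpha},\qquad
g_p=\tfrac12d\eta_p(\cdot,\Phi_{t,\alpha}\,\cdot)+\eta_p\otimes\eta_p
\]
define a $G$-invariant Sasaki structure with Reeb field $\xi+\alpha$ and transverse K\"ahler form $\frac12d\eta_{t,\alpha}+\frac12dd^c\phi$. We write $s_p$, $s^G_p$ and $d\mu_p$ for its scalar curvature, reduced scalar curvature and volume form.

Fix $0<\gamma<1$, and let $E^k$ be the Banach algebra of $G$-invariant $C^{k,\gamma}$ functions on $M$. For $X\in\fz'$, the functions $s_p$, $\eta_p(X)$ and $d\mu_p/d\mu_g$ are $G$-invariant. They are rational in the derivatives of $\phi$ of order at most four, with coefficients smooth in $(t,\alpha)$ and on $M$. So they make sense for $\phi\in E^{k+4}$, $k\ge0$, and they are smooth maps into $E^k$ wherever $g_p$ is positive definite. The Gram matrix of $\eta_p(\fz)$ is invertible near $p=0$, so
\begin{equation}\label{eq:zeta}
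s^G_p=s_p-\eta_p(\zeta_p),
\end{equation}
with $\zeta_p\in\fz$ smooth in $p$ near zero in $\B\times\fz\times E^4$.

\subsection{Nondegeneracy}

Each $Y\in\fz'$ commutes with $\alpha\in\fz$, and so preserves the structure $g_{0,\alpha,0}$. We use this structure to evaluate \eqref{eq:fut}.

\begin{defn}
The Futaki invariant relative to $G$ is \emph{nondegenerate} if the map
\[
D\mathcal F:\fz^\perp\to\fz^*,\qquad
D\mathcal F(Y)(\alpha)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\mathcal F_{G,\xi+\epsilon\alpha}(Y),
\]
is injective.
\end{defn}

In \cite{vC} the domain is written $\mathfrak p/\fg\cong\fz'/\fz\cong\fz^\perp$, where $\mathfrak p$ is the normalizer of $\fg$ in $\fg'$. The first isomorphism holds because an invariant complement of $\fg$ in $\mathfrak p$ commutes with $\fg$.

\section{Proof of main theorem}

From now on $s^G_g=0$, so that $s_g=\eta(\zeta_0)$. Define
\[
F(p,X)=s_p-\eta_p(X),\qquad X\in\fz'.
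\]
Then \eqref{eq:relaxed} reads $F=0$, and $F(0,\zeta_0)=0$. Let $E^k_\perp$ be the $L^2(d\mu_g)$-orthogonal complement of $\eta(\fz')$ in $E^k$.

We use two standard facts about a linear elliptic operator $P$ of order four; see \cite[Appendix]{Bes} and \cite[Chapter 6]{Mor}.
\begin{itemize}
\item \emph{Fredholm alternative.} If $P$ is formally self-adjoint on $M$, with smooth coefficients, then $\ker P$ is a finite-dimensional space of smooth functions, and $P$ is an isomorphism between its orthogonal complements in $C^{4,\gamma}(M)$ and $C^{0,\gamma}(M)$.
\item \emph{Schauder regularity.} On an open subset of Euclidean space, if $u$ is $C^{4,\gamma}$, and $Pu$ and the coefficients of $P$ are $C^{k,\gamma}$, then $u$ is locally $C^{k+4,\gamma}$.
\end{itemize}

\subsection{Variation formula}

On any K\"ahler manifold one has the classical pointwise identities
\begin{align}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}s\bigl(\omega+\tfrac\epsilon2dd^cf\bigr)
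&=-\tfrac12\Delta^2f-\langle\Ric,\nabla df\rangle,\label{eq:var}\\
\dv\dv\nabla^-df
&=\tfrac12\Delta^2f+\langle\Ric,\nabla df\rangle+\tfrac12\langle ds,df\rangle;\label{eq:lich}
\end{align}
see \cite[\S4.1]{Szb} and \cite[\S2.1]{RST}. We apply them on the local leaf spaces. Regard $\Ric^T$ as a symmetric endomorphism of $TM$ that annihilates $\xi$, and define, for \emph{all} functions $f$ on $M$,
\[
\LL f=\tfrac12\Delta^2f+\dv(\Ric^T\nabla f).
\]
Here $\Delta$, $\dv$ and $\nabla$ are those of $(M,g)$. This operator is elliptic, formally self-adjoint, and commutes with $G$. For basic $f$ it equals the right side of \eqref{eq:lich}, by \S\ref{ss:sasaki} and the contracted Bianchi identity.

\begin{lem}\label{lem:lin}
The derivative of $F$ in $(\phi,X)$ at $(0,\zeta_0)$ is
\[
(\dot\phi,\dot X)\longmapsto-\LL\dot\phi-\eta(\dot X).
\]
It restricts to an isomorphism $E^4_\perp\times\fz'\to E^0$.
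\end{lem}

\begin{proof}
By \eqref{eq:var}, the derivative of $s_p$ in $\phi$ is $-\LL\dot\phi+\frac12\langle ds_g,d\dot\phi\rangle$. By \eqref{eq:ham}, the derivative of $\eta_p(\zeta_0)$ is $-d\dot\phi(\Phi\zeta_0)=\frac12\langle ds_g,d\dot\phi\rangle$. Subtracting gives the formula.

For smooth $G$-invariant $f$, integrating \eqref{eq:lich} by parts gives
\[
\int_Mf\,\LL f\,d\mu_g=\int_M|\nabla^-df|^2\,d\mu_g .
\]
So by \eqref{eq:H} the $G$-invariant part of $\ker\LL$ is $\eta(\fz')$. An invariant function orthogonal to $\eta(\fz')$ is orthogonal to all of $\ker\LL$, as one sees by averaging over $G$. The isomorphism in the Fredholm alternative commutes with $G$, and hence restricts to an isomorphism $\LL:E^4_\perp\to E^0_\perp$. Finally, $E^0=E^0_\perp\oplus\eta(\fz')$ and $\eta$ is injective on $\fz'$.
\end{proof}

\subsection{The relaxed equation}

A normalized potential is uniquely of the form $\phi=\eta(Y)+\psi$, with $Y\in\fz^\perp$ and $\psi\in E^4_\perp$. We regard $q=(t,\alpha,Y)$ as a parameter.

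\begin{prop}\label{prop:solve}
There are open neighborhoods $U$ of zero in $\B\times\fz\times\fz^\perp$ and $N$ of $(0,\zeta_0)$ in $E^4_\perp\times\fz'$ such that, for each $q=(t,\alpha,Y)\in U$, the equation
\[
F\bigl((t,\alpha,\eta(Y)+\psi),X\bigr)=0
\]
has exactly one solution $(\psi(q),X(q))$ in $N$. This solution is a smooth map $U\to C^\infty(M)^G\times\fz'$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:lin} and the implicit function theorem give $U$, $N$ and a unique solution, which is smooth as a map into $E^4_\perp\times\fz'$. Shrink $U$ so that the derivative of $F$ in $(\psi,X)$ is invertible at each of these solutions.

Only regularity remains. Fix $q$, and take holomorphic coordinates on a local leaf space of $g_p$. Let $(a^{i\bar j})$ be the inverse of the transverse metric. Since $\eta_p(X)$ is basic and of first order in $\phi$, the equation has the elliptic form
\[
a^{i\bar j}a^{l\bar n}\,\partial_i\partial_{\bar j}\partial_l\partial_{\bar n}\phi=b,
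\]
where $a^{i\bar j}$ and $b$ are smooth functions of the coordinates and of the derivatives of $\phi$ of order at most three. By Schauder regularity, $\phi\in E^{k+4}$ implies $\phi\in E^{k+5}$. So $\phi$ is smooth.

The linearization at this solution is elliptic in the same charts, with smooth coefficients. By Schauder regularity again, it is an isomorphism $E^{k+4}_\perp\times\fz'\to E^k$ for every $k$. The implicit function theorem in these spaces gives a smooth solution map near $q$, which is $(\psi,X)$ by uniqueness. Thus $\psi$ is smooth as a map into every $E^k$.
\end{proof}

Let $\kappa:U\to\fz^\perp$ be the $\fz^\perp$-component of $X(q)$. Then $\kappa(0)=0$, because $X(0)=\zeta_0\in\fz$.

\begin{lem}\label{lem:trans}
The map $\partial_\alpha\kappa(0):\fz\to\fz^\perp$ is the transpose of $D\mathcal F$. In particular, it is onto if and only if the relative Futaki invariant is nondegenerate.
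\end{lem}

\begin{proof}
Fix $\alpha\in\fz$. Let a dot denote the derivative at $\epsilon=0$ along $p=(0,\epsilon\alpha,0)$, or along $q=(0,\epsilon\alpha,0)$. Let $u$ be the derivative of $F(p,\zeta_0)$; its value will not matter. Differentiating \eqref{eq:zeta} and the equation of Proposition~\ref{prop:solve} gives, by Lemma~\ref{lem:lin},
\[
\dot s^G=u-\eta(\dot\zeta),\qquad 0=u-\LL\dot\psi-\eta(\dot X).
\]
Hence $\dot s^G=\LL\dot\psi+\eta(\dot X-\dot\zeta)$. Since $s^G_g=0$, only the factor $s^G$ contributes to the derivative of \eqref{eq:fut}. For $Y\in\fz^\perp$, the function $\eta(Y)$ is orthogonal both to the image of $\LL$ and to $\eta(\dot\zeta)\in\eta(\fz)$. Therefore
\[
D\mathcal F(Y)(\alpha)=\int_M\eta(Y)\,\dot s^G\,d\mu_g=\langle Y,\dot X\rangle=\langle Y,\dot\kappa\rangle.\qedhere
\]
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:trans} we may shrink $U$ so that $\partial_\alpha\kappa$ is onto at every point. Then $\kappa^{-1}(0)$ is a submanifold of $\B\times\fz\times\fz^\perp$ of codimension $\dim\fz^\perp$, and so has dimension $\dim\B+\dim\fz$. For every $\dot t$ there is an $\dot\alpha$ with $d\kappa(\dot t,\dot\alpha,0)=0$. So $\kappa^{-1}(0)\to\B$ is a submersion, and its fibers have dimension $\dim\fz$.

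Choose a $C^{4,\gamma}$-open neighborhood $W$ of zero so small that every $p=(t,\alpha,\eta(Y)+\psi)\in W$ with normalized potential has $q=(t,\alpha,Y)\in U$ and $(\psi,\zeta_p)\in N$. For such $p$ we claim that
\begin{equation}\label{eq:equiv}
s^G_p=0\quad\Longleftrightarrow\quad\psi=\psi(q)\ \text{ and }\ \kappa(q)=0 .
\end{equation}
If $s^G_p=0$, then $F(p,\zeta_p)=0$ by \eqref{eq:zeta}. Uniqueness gives $\psi=\psi(q)$ and $X(q)=\zeta_p\in\fz$. Conversely, the right side says that $s_p=\eta_p(X(q))$ with $X(q)\in\fz$, so $s^G_p=0$.

Thus $V$ is the part lying in $W$ of the graph of the smooth map $\psi$ over $\kappa^{-1}(0)$. It is therefore a submanifold through zero with the stated dimension and projection. It is closed in $W$ because its defining equations are continuous, and its metrics are Sasaki-extremal because $s^G_p=0$.
\end{proof}

\begin{rmk}\label{rmk}
The equivalence \eqref{eq:equiv} does not use nondegeneracy, and it holds for potentials that are only $C^{4,\gamma}$. So the small normalized solutions are always smooth and are always parametrized by $\kappa^{-1}(0)$. To drop the normalization, let the parameter $Y$ range over $\fz'$ in place of $\fz^\perp$. In the nondegenerate case the same proof shows that the small solutions then form a manifold of dimension $\dim\B+2\dim\fz$.
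\end{rmk}

\subsection{Maximal torus case}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
A maximal torus has $\fz'=\fz=\fg$, and $\fg$ contains the central element $\xi$. Since $g$ is extremal and $s_g$ is $G$-invariant, \eqref{eq:H} gives $s_g\in\eta(\fz)$, that is, $s^G_g=0$. Now $\fz^\perp=0$, so Proposition~\ref{prop:solve} provides $\phi=\psi(t,\alpha)$ with $s_p\in\eta_p(\fz)$ for every $(t,\alpha)\in U$.
\end{proof}

\end{document}
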